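\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title[Unipotent elements and Sylow intersections]{On unipotent elements and Sylow intersections\\ in almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple group with a Sylow $p$-subgroup $H$. Burness and Huang determined when $H$ meets each of its conjugates non-trivially, by settling the case left open by Zenkov in 1996, in which $p=2$ and $G$ is of Lie type in odd characteristic. Their argument combines fixed point ratio estimates for each family with computer calculations. We give a short proof that needs neither. For most groups, a single argument produces a regular unipotent element $x$ with $H \cap H^x = 1$. For the remaining symplectic and unitary groups we write down a suitable matrix.
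\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $H$ be a Sylow $p$-subgroup of $G$. The conjugates of $H$ intersect in $O_p(G)$, and it is an old problem to decide how many of them are needed. Passman \cite{Pass} showed that three suffice if $G$ is $p$-soluble, and Zenkov \cite{Z} removed this hypothesis using the classification of finite simple groups. When $O_p(G)=1$, we write $b(G,H)$ for the least number of conjugates of $H$ with trivial intersection. This is the \emph{base size} of $G$ on the cosets of $H$.

Suppose now that $G$ is almost simple with socle $G_0$ and that $p$ divides $|G|$. Mazurov and Zenkov \cite{MZ} proved that $b(G,H)=2$ if $G=G_0$. Outer automorphisms can raise this number, as happens for $G=S_8$ and $p=2$. Zenkov determined most of the exceptions in \cite[Theorem B]{Z}, and we quote his result in the form recorded in \cite[Theorem 2]{BH}.

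\begin{theorem}[Zenkov \cite{Z}, 1996]\label{t:z}
Let $G$ be almost simple with socle $G_0$, let $p$ divide $|G|$ and let $H \in {\rm Syl}_p(G)$. Then $b(G,H) \le 3$, and equality holds for the pairs $(p,G)$ in Table \ref{tab}. If equality holds for any other pair, then $p=2$ and $G_0$ is of Lie type over $\F_q$, where $q$ is $9$, a Fermat prime or a Mersenne prime.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{lll} \hline
p & G & \mbox{Conditions} \\ \hline
3 & {\rm P\Omega}_8^{+}(3).X & X = C_3 \mbox{ or } S_3 \\
2 & {\rm L}_2(9).2^2 & \\
 & {\rm L}_2(q).2 & \mbox{$q \ge 7$ a Mersenne prime} \\
 & {\rm L}_3(4).X & \mbox{$X = C_2$ or $C_2^2$, $G$ contains an involutory graph automorphism} \\
 & {\rm L}_n(2).2 & n \ge 4 \\
 & \Omega_n^{+}(2).2 & n \ge 8 \\
 & F_4(2).2,\; E_6(2).2 & \\ \hline
\end{array}
\]
\caption{The pairs $(p,G)$ with $b(G,H)=3$, up to isomorphism}
\label{tab}
\end{table}

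The case left open by Theorem \ref{t:z} was resolved in 2025 by Burness and Huang \cite{BH}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{mainthm}[Burness and Huang \cite{BH}]\label{t:A}
Let $G$ be almost simple, let $p$ divide $|G|$ and let $H \in {\rm Syl}_p(G)$. Then $b(G,H)=3$ if $(p,G)$ appears in Table \ref{tab}, and $b(G,H)=2$ otherwise.
\end{mainthm}

The proof in \cite{BH} starts from Theorem \ref{t:z} and applies the probabilistic method of Liebeck and Shalev \cite{LS}. It requires class sizes and involution counts in each family, together with {\sc Magma} computations for $38$ socles. It also relies on separate work of Zenkov for ${\rm L}_2(q)$, ${\rm L}_3(q)$ and ${\rm U}_3(q)$ (see \cite{Z,Z3}). Related results on nilpotent subgroups \cite{BH2} and torus normalisers \cite{BT} in simple groups were obtained by the same combination of methods.

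We also start from Theorem \ref{t:z}, which we do not reprove. We replace the rest of the argument by a direct proof of the following result, in which $q$ may be any odd prime power.

\begin{mainthm}\label{t:B}
Let $G_0 \ne {\rm L}_2(q)$ be a finite simple group of Lie type over $\F_q$, where $q$ is odd, and let $H$ be a $2$-subgroup of ${\rm Aut}(G_0)$. Then $H \cap H^x=1$ for some $x \in G_0$.
\end{mainthm}

The idea is as follows. Although $H$ need not lie in a Borel subgroup, it usually has a normal subgroup $A$ that lies in a maximally split torus and acts non-trivially on every simple root subgroup. If $u$ is a regular element of the standard maximal unipotent subgroup, then $H \cap H^u$ normalises $\la A,A^u\ra$, and the unipotent part of this group lies in a unique Borel subgroup. This forces $H \cap H^u$ to centralise $u$, and it is easy to choose $u$ with $C_H(u)=1$. Apart from the Ree groups, whose Sylow $2$-subgroups are abelian, the only groups in Theorem \ref{t:B} not covered in this way are ${\rm PSp}_n(q)$ and ${\rm U}_n(q)$ with $n \ge 4$ and $q \equiv 3 \pmod 4$. For each of these two families we give one explicit matrix.

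\begin{remk}
Several ingredients have earlier sources. The fact that a regular unipotent element lies in a unique Borel subgroup is due to Steinberg \cite{St}. Burness, Guralnick and Saxl \cite{BGS} used involutions inverting regular elements to study intersections of involution centralisers in algebraic groups, and Zenkov's work in odd characteristic \cite{Z} is organised around a central involution of $H$. The commuting ${\rm SL}_2(q)$ subgroups in Lemma \ref{l:fund} are Aschbacher's fundamental subgroups \cite{Asch}, and the Sylow $2$-subgroups of the classical groups were described by Carter and Fong \cite{CF}. We derive what we need about Sylow subgroups from the order formulae. No result proved in \cite{BH} is used.
\end{remk}

\noindent \textbf{Notation.} Our names for simple groups follow \cite{KL}. We write $A^u = u^{-1}Au$ and $[a,u]=a^{-1}a^u$, and $(n)_2$ is the $2$-part of a positive integer $n$. A set of roots is called \emph{orthogonal} if any two of its members are proportional or perpendicular. In a simply laced root system, all roots are regarded as long.

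\section{Preliminaries}\label{s:prel}

\subsection{Intersections}

The following observation turns an intersection into a centraliser.

\begin{lem}\label{l:key}
Let $H$ be a $2$-subgroup of a finite group $\Gamma$ and let $A \trianglelefteq H$. Suppose that $A \le P \le \Gamma$ and that $Q \trianglelefteq P$ has odd order. Let $u \in Q$ and set $R = Q \cap \la A,A^u\ra$, so $[a,u] \in R$ for all $a \in A$. If $N_\Gamma(R) \le P$, then
\[
H \cap H^u = C_{H \cap P}(u).
\]
\end{lem}

\begin{proof}
Since $\la A,A^u\ra \le QA$, the subgroup $R$ is the set of elements of odd order in $\la A,A^u\ra$. Any $h \in H \cap H^u$ normalises both $A$ and $A^u$, so it normalises $R$ and lies in $P$. Therefore $uhu^{-1}h^{-1} \in H \cap Q = 1$. The reverse inclusion is clear.
\end{proof}

\subsection{Regular unipotent elements}\label{ss:reg}

For the rest of this section, $G_0$ is a simple group of Lie type over $\F_q$, other than a Ree group, where $q=r^f$ and $r$ is an odd prime. Set $\Gamma = {\rm Aut}(G_0)$. The standard facts used below can be found in \cite{Car} and \cite[Chapters 1 and 2]{GLS}.

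Write $G_0 = O^{r'}(\bar{G}^F)$, where $\bar{G}$ is a simple algebraic group of adjoint type and $F$ is a Frobenius endomorphism. Let $\bar{U}\bar{T}$ be the standard $F$-stable Borel subgroup, let $\Pi$ be the corresponding set of simple roots, and put $U=\bar{U}^F$ and $T = \bar{T}^F$. By \cite[Theorem 2.5.1]{GLS} we have $\Gamma = \bar{G}^F{:}\Lambda$, where $\Lambda$ is generated by the standard field and graph automorphisms. The group $\Lambda$ is cyclic, or isomorphic to $C_f \times C_2$ or $C_f \times S_3$. Its elements permute the simple root subgroups of $\bar{U}$, raising their parameters to powers of $r$. Set
\[
B = N_\Gamma(U) = UT\Lambda, \qquad N = N_{\bar{G}}(\bar{T})^F\Lambda.
\]
Then $B \cap N = T\Lambda$ and $N/T = W{:}\Lambda$, where $W$ is the Weyl group of $G_0$.

For $\alpha \in \Pi$, let $\xi_\alpha \colon \bar{U} \to \overline{\F}_r$ be the homomorphism that reads off the $\alpha$-coordinate, so $\xi_\alpha(sus^{-1}) = \alpha(s)\xi_\alpha(u)$ for $s \in \bar{T}$. An element $u \in U$ is \emph{regular} if $\xi_\alpha(u) \ne 0$ for all $\alpha \in \Pi$. This property is invariant under $B$. Define
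\[
U_1 = \{u \in U : \xi_\alpha(u)=0 \mbox{ for all } \alpha \in \Pi\}, \qquad
\mathcal{C} = \{u \in U : \xi_\alpha(u)=1 \mbox{ for all } \alpha \in \Pi\}.
\]
Then $U_1 \trianglelefteq B$ and $\mathcal{C}$ is a coset of $U_1$. Since $\bar{G}$ is adjoint, the stabiliser of $\mathcal{C}$ in $T\Lambda$ is $\Lambda$. For the same reason, there is a unique involution $t \in T$ with $\alpha(t)=-1$ for all $\alpha \in \Pi$.

\begin{lem}\label{l:borel}
If $R \le U$ and $\xi_\alpha(R) \ne 0$ for all $\alpha \in \Pi$, then $N_\Gamma(R) \le B$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, every Sylow $r$-subgroup of $G_0$ other than $U$ has the form $U^{wb}$ with $1 \ne w \in W$ and $b \in U$. Now $\bar{U} \cap \bar{U}^w$ is a product of root subgroups that omits some $\alpha \in \Pi$, so $U \cap U^{wb} = (U \cap U^w)^b \le \ker \xi_\alpha$. Hence $U$ is the only Sylow $r$-subgroup of $G_0$ containing $R$, and $N_\Gamma(R)$ normalises $U$.
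\end{proof}

\begin{lem}\label{l:orbit}
Suppose $G_0 \ne {\rm L}_2(q)$ and let $D$ be a $2$-subgroup of $B$. Then $C_D(u)=1$ for some regular element $u \in U$.
\end{lem}

\begin{proof}
First we note that no involution $\lambda \in \Lambda$ centralises $U_1$. If $G_0 = {\rm L}_3(q)$ or ${\rm U}_3(q)$, then $U_1$ is the highest root subgroup, and $\lambda$ acts on its parameter as $y \mapsto -y$ or $y \mapsto \pm y^{\sqrt{q}}$. In the other groups, either $\lambda$ moves a non-simple root subgroup, or it acts on one through a field automorphism of order $2$. (For ${}^2A_\ell$, ${}^2D_\ell$ and ${}^2E_6$, take a non-simple root subgroup parametrised by $\F_{q^2}$.)

Since $|B:T\Lambda|$ is odd, we may assume that $D \le T\Lambda$. The stabiliser of $\mathcal{C}$ in $D$ is then $D_0 = D \cap \Lambda$. This $2$-group fixes some $u_0 \in \mathcal{C}$, because $|\mathcal{C}|$ is odd. It contains at most three involutions, and their centralisers in $U_1$ have index at least $3$ and share the identity. So some $v \in U_1$ lies in none of these centralisers, and $C_D(u_0v) = C_{D_0}(u_0v) = C_{D_0}(v)=1$.
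\end{proof}

We say that a subgroup $A \le T$ is \emph{good} if no root in $\Pi$ is trivial on $A$. For example, every subgroup of $T$ containing $t$ is good.

\begin{prop}\label{p:good}
Let $H$ be a $2$-subgroup of $\Gamma$ with a good normal subgroup. Then $H \cap H^u = C_{H \cap B}(u)$ for every regular element $u \in U$. In particular, if $G_0 \ne {\rm L}_2(q)$, then $H \cap H^u = 1$ for some $u \in U$.
\end{prop}

\begin{proof}
Let $A \trianglelefteq H$ be good and set $R = U \cap \la A,A^u\ra$. Given $\alpha \in \Pi$, choose $a \in A$ with $\alpha(a) \ne 1$. Then
\[
\xi_\alpha([a,u]) = (1-\alpha(a)^{-1})\,\xi_\alpha(u) \ne 0,
\]
so $N_\Gamma(R) \le B$ by Lemma \ref{l:borel}. Now apply Lemma \ref{l:key} with $(P,Q)=(B,U)$, and Lemma \ref{l:orbit} with $D = H \cap B$.
\end{proof}

\subsection{Sylow subgroups}\label{ss:syl}

Set $\rho = \frac{1}{2}(q+1)_2$ and let $e$ be the number of even degrees of the reflection group $W$. Put $\delta=1$ if $G_0 = {\rm P\Omega}_{4m}^{-}(q)$, and $\delta=0$ otherwise.

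\begin{lem}\label{l:index}
We have $(|\Gamma:N|)_2 = \rho^{e-\delta}$. In particular, $|\Gamma:N|$ is odd if $q \equiv 1 \pmod 4$.
\end{lem}

\begin{proof}
The order formulae in \cite[Chapters 9 and 14]{Car} give
\[
|\Gamma:N| = \frac{|\bar{G}^F|}{|T||W|} = \frac{|U|}{|W|}\prod_j \frac{q^{d_j}-\varepsilon_j}{q-\varepsilon_j},
\]
where the $d_j$ are the degrees of the Weyl group of $\bar{G}$ and the $\varepsilon_j$ are roots of unity. The $d_j$ with $\varepsilon_j=1$ are the degrees of $W$, and their product is $|W|$.

A factor with $\varepsilon_j=\pm 1$ and $d_j$ odd is an odd integer, as is the product of the two non-real factors for ${}^3D_4(q)$. If $d_j$ is even and $\varepsilon_j=1$, then the factor has $2$-part $\rho\,(d_j)_2$. Finally, if $d_j$ is even and $\varepsilon_j=-1$, then it has $2$-part $\rho^{-1}$. There are exactly $\delta$ factors of this last kind.
\end{proof}

For $q \equiv 3 \pmod 4$, we will build a good subgroup from the centres of commuting ${\rm SL}_2(q)$ subgroups. Suppose that $G_0$ is one of
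\begin{equation}\label{e:list}
{\rm L}_n(q)\ (n \ge 3),\;\; {\rm PSp}_n(q)\ (n \ge 4),\;\; {\rm P\Omega}_n^{\varepsilon}(q)\ (n \ge 7),\;\; F_4(q),\;\; E_6^{\pm}(q),\;\; E_7(q),\;\; E_8(q).
\end{equation}
Let $\Phi$ be the relative root system of $G_0$. It consists of the restrictions of the roots of $\bar{G}$ to the maximal split subtorus $\bar{S}$ of $\bar{T}$, and $\Pi$ restricts to a base of $\Phi$. It has type $B_{m-1}$ for ${\rm P\Omega}_{2m}^{-}(q)$ and type $F_4$ for $E_6^{-}(q)$.

For $\gamma \in \Phi$, let $s_\gamma \in W$ be the corresponding reflection and let $J_\gamma$ be generated by the root subgroups of $G_0$ for $\pm\gamma$. Then $J_\gamma$ is ${\rm SL}_2(q_\gamma)$ or ${\rm L}_2(q_\gamma)$, where $q_\gamma=q^2$ if $G_0$ is twisted and $\gamma$ is short, and $q_\gamma=q$ otherwise. If $\beta$ is long, then $J_\beta \cong {\rm SL}_2(q)$, with central involution $z_\beta = \beta^\vee(-1) \in \bar{S}$.

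\begin{lem}\label{l:fund}
Let $G_0$ be as in \eqref{e:list}. There is an orthogonal set $\Sigma$ of long roots in $\Phi$, of the largest possible size, and a Sylow $2$-subgroup $H$ of $\Gamma$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] $H$ permutes the subgroups $J_\beta$ with $\beta \in \Sigma$, and $A = \la z_\beta : \beta \in \Sigma\ra$ is a normal subgroup of $H$.
\item[{\rm (ii)}] The set $\Psi$ of roots in $\Phi$ that are trivial on $A$ is orthogonal, and contains at most one pair $\pm\gamma$ of short roots.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_1/T$ be a Sylow $2$-subgroup of $N/T$, and let $\Sigma$ be the set of long roots $\beta$ with $s_\beta \in N_1/T$. This set is $N_1$-invariant. It is orthogonal, since the product of the reflections in two long roots that are neither proportional nor perpendicular has order $3$. The reflections in any orthogonal set of long roots generate a $2$-group, so $\Sigma$ has the largest possible size by Sylow's theorem.

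If $\beta$ is long and $\gamma \ne \pm\beta$, then $\gamma(z_\beta) = (-1)^{\la \gamma,\beta^\vee\ra}$ and $|\la \gamma,\beta^\vee\ra| \le 1$. Hence $\Psi = \Sigma \cup \Sigma^{\perp}$, where $\Sigma^\perp$ is the set of roots perpendicular to $\Sigma$. By maximality, $\Sigma^\perp$ contains no long roots. The number of pairs $\pm\beta$ in $\Sigma$ and the value of $e$ are as follows.
\[
\begin{array}{c|cccccccc}
\Phi & A_\ell & B_\ell & C_\ell & D_\ell & F_4 & E_6 & E_7 & E_8 \\ \hline
|\Sigma|/2 & \lceil \ell/2 \rceil & 2\lfloor \ell/2 \rfloor & \ell & 2\lfloor \ell/2 \rfloor & 4 & 4 & 7 & 8 \\
e & \lceil \ell/2 \rceil & \ell & \ell & 2\lfloor \ell/2 \rfloor & 4 & 4 & 7 & 8
\end{array}
\]
So $\Sigma^\perp$ is empty unless $\Phi = B_\ell$ with $\ell$ odd. In that case $\Sigma$ spans a coordinate hyperplane and $\Sigma^\perp$ is a single pair of short roots. This proves (ii). It also shows that $\Psi$ consists of $e$ pairs $\pm\gamma$, exactly $\delta$ of which have $q_\gamma=q^2$.

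The $e$ subgroups $J_\gamma$ with $\gamma \in \Psi$ commute pairwise, and their product $J$ is normalised by $N_1$. The group $J \cap N$ is the product of their monomial subgroups, which have index $q_\gamma(q_\gamma+1)/2$. By Lemma \ref{l:index},
\[
(|J:J \cap N|)_2 = \rho^{e-\delta} = (|\Gamma:N|)_2.
\]
Since $|N:N_1|$ is odd and $|JN_1| = |N_1||J:J \cap N_1|$, it follows that $JN_1$ contains a Sylow $2$-subgroup $H$ of $\Gamma$. Finally, $JN_1$ permutes the $J_\beta$ with $\beta \in \Sigma$. So $A$ is a normal $2$-subgroup of $JN_1$, and (i) follows.
\end{proof}

\begin{lem}\label{l:base}
In the notation of Lemma \ref{l:fund}, if $G_0$ is not symplectic, then $\Phi$ has a base disjoint from $\Psi$.
\end{lem}

\begin{proof}
Choose a base $\Delta$ with $|\Delta \cap \Psi|$ minimal, and suppose $\alpha \in \Delta \cap \Psi$. Let $\beta$ be a neighbour of $\alpha$ in the Dynkin diagram, of the same length as $\alpha$ if possible. This is possible unless $\alpha$ is the short simple root of $B_\ell$.

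In either case $s_\beta(\alpha)=\alpha+\beta$. This root is not in $\Psi$: in the first case it is not perpendicular to $\alpha$, and in the second it is a short root other than $\pm\alpha$. If $\gamma=\beta$, or $\gamma \ne \alpha$ is a neighbour of $\beta$, then $s_\beta(\gamma)$ is neither proportional nor perpendicular to $\alpha$, because the diagram is a tree. So $s_\beta(\gamma) \notin \Psi$. All other simple roots are fixed by $s_\beta$. Hence $s_\beta(\Delta) \cap \Psi \subseteq (\Delta \cap \Psi)\setminus\{\alpha\}$, contrary to the choice of $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:proof}

We first prove Theorem \ref{t:B}. By Sylow's theorem, and since $G_0$ is normal in $\Gamma = {\rm Aut}(G_0)$, it suffices to prove it for one Sylow $2$-subgroup $H$ of $\Gamma$.

If $G_0$ is a Ree group, then $|\Gamma:G_0|$ is odd and $H$ is abelian. The result then follows from Brodkey's theorem \cite{Bro}, which states that in a finite group $X$ with abelian Sylow $p$-subgroups, some two of them intersect in $O_p(X)$. For all other groups we use the notation of Section \ref{s:prel}.

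\subsection{The generic case}

\begin{prop}\label{p:generic}
Theorem \ref{t:B} holds, except possibly when $q \equiv 3 \pmod 4$ and $G_0 = {\rm PSp}_n(q)$ or ${\rm U}_n(q)$ with $n \ge 4$.
\end{prop}

\begin{proof}
By Proposition \ref{p:good}, it is enough to find a Sylow $2$-subgroup $H$ of $\Gamma$ with a good normal subgroup.

If $q \equiv 1 \pmod 4$, then we may take $H \le N$ by Lemma \ref{l:index}. The subgroup $O_2(T)$ is normal in $H$, and it is good because it contains $t$.

If $G_0 = {\rm U}_3(q)$, $G_2(q)$ or ${}^3D_4(q)$, then $|\bar{G}^F:G_0|$ is odd and $G_0$ has a single class of involutions \cite[Table 4.5.1]{GLS}. Since $Z(H) \cap G_0 \ne 1$, we may assume that $t \in Z(H)$, and then $\la t\ra$ is a good normal subgroup.

In all remaining cases, $G_0$ is a non-symplectic group in \eqref{e:list}. Take $H$, $A$ and $\Psi$ as in Lemma \ref{l:fund}. As $W$ is transitive on the bases of $\Phi$, Lemma \ref{l:base} shows that, after conjugating by an element of $N$, no root in $\Pi$ restricts to a root in $\Psi$. So $A$ is good.
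\end{proof}

\subsection{Symplectic groups}

\begin{prop}\label{p:sp}
Theorem \ref{t:B} holds if $G_0={\rm PSp}_{2m}(q)$, where $m \ge 2$ and $q \equiv 3 \pmod 4$.
\end{prop}

\begin{proof}
Let $V$ be the natural module and take $H$ and $A$ as in Lemma \ref{l:fund}. Here $f$ is odd, so $H \le {\rm PGSp}(V)$, and $\Sigma$ is the set of all long roots. Thus $H$ permutes the summands of a decomposition $V = V_1 \perp \cdots \perp V_m$ into hyperbolic planes, and $A$ is the image of the group of maps acting as $\pm 1$ on each $V_j$.

Choose non-zero vectors $v_j \in V_j$. Let $P$ be the stabiliser in $\Gamma$ of $E = \la v_1,\ldots,v_m\ra$ and put $D = H \cap P$. Then $D$ permutes the lines $\la v_j\ra = E \cap V_j$. By applying Maschke's theorem to one plane in each $D$-orbit, we can choose complements $\la v_j'\ra$ to $\la v_j\ra$ in $V_j$ that are also permuted by $D$. We scale them so that $v_1,\ldots,v_m,v_1',\ldots,v_m'$ is a symplectic basis. The elements of $D$ and of $Q = O_r(P)$ are then represented by matrices
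\[
\begin{pmatrix} g & 0 \\ 0 & \mu (g^{\mathsf{T}})^{-1} \end{pmatrix}
\qquad \mbox{and} \qquad
u(Y) = \begin{pmatrix} I & Y \\ 0 & I \end{pmatrix},
\]
respectively, where $g$ is monomial, $\mu \in \F_q^\times$ and $Y$ is symmetric.

Let $u=u(Y)$, where $Y_{11}=1$, $Y_{j,j+1}=Y_{j+1,j}=1$ for $1 \le j<m$, and all other entries are zero. Set $R = Q \cap \la A,A^u\ra$. If $a \in A$ negates $V_j$ only, then $[a,u]=u(Y')$, where $Y'$ is twice the off-diagonal part of the $j$th row and column of $Y$. One of the columns of $Y'$ is $2v_j$. Hence $[V,R]=E$ and $N_\Gamma(R) \le P$, so Lemma \ref{l:key} gives $H \cap H^u = C_D(u)$.

An element of $D$ centralises $u$ only if $gYg^{\mathsf{T}}=\mu Y$. Now $Y$ is the adjacency matrix of a path with a loop at one end, and this graph has no non-trivial automorphisms. So $g={\rm diag}(g_1,\ldots,g_m)$, with $g_1^2=\mu=g_jg_{j+1}$ for all $j<m$. It follows that $g=g_1I=\mu(g^{\mathsf{T}})^{-1}$, and thus $C_D(u)=1$.
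\end{proof}

\subsection{Unitary groups}

\begin{prop}\label{p:u}
Theorem \ref{t:B} holds if $G_0={\rm U}_n(q)$, where $n \ge 4$ and $q \equiv 3 \pmod 4$.
\end{prop}

\begin{proof}
For $y \in \F_{q^2}$, write $\bar{y}=y^q$ and $\nu(y)=y\bar{y}$. Fix an orthonormal basis $v_1,\ldots,v_n$ of the natural module, and let $\sigma$ apply $y \mapsto \bar{y}$ to each coordinate. Let $L$ be the group of elements of ${\rm PGU}_n(q)\la\sigma\ra$ that permute the lines $\la v_j\ra$ by a permutation commuting with $j \mapsto n+1-j$.

Since $(q^j-(-1)^j)_2=(q+1)_2(j)_2$, the monomial subgroup has odd index in ${\rm GU}_n(q)$. In addition, $f$ and $|S_n : S_2 \wr S_{\lfloor n/2\rfloor}|$ are odd. So $L$ contains a Sylow $2$-subgroup of $\Gamma$, and it suffices to find $x \in {\rm SU}_n(q)$ with $L \cap xLx^{-1}=1$.

Choose $i \in \F_{q^2}$ with $i^2=-1$. Then $\bar{i}=-i$, so $c=(1+i)/2$ has norm $1/2$. For $k<n$, let $g_k \in {\rm GU}_n(q)$ act on $\la v_k,v_{k+1}\ra$ as $c\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1\end{smallmatrix}\right)$ and fix the other basis vectors. Let $x=(x_{jk})$ be obtained from the product $g_1g_2\cdots g_{n-1}g_1$ by scaling its last column so that the determinant is $1$. Its columns $w_1,\ldots,w_n$ form an orthonormal basis, and
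\[
w_1 = c^2\big((1+c)v_1+(1-c)v_2+v_3\big), \qquad w_2 = c^2\big((1-c)v_1+(1+c)v_2-v_3\big).
\]
For $k \ge 3$, we have $x_{jk} \ne 0$ if and only if $j \le k+1$. We also record that
\begin{equation}\label{e:entries}
\nu(x_{11})=\tfrac{5}{8}, \quad \nu(x_{12})=\nu(x_{21})=\tfrac{1}{8}, \quad \nu(x_{31})=\tfrac{1}{4}, \quad \frac{x_{11}x_{32}}{x_{12}x_{31}}=-1-2i \notin \F_q.
\end{equation}

Let $h \in {\rm GU}_n(q)\la\sigma\ra$ represent an element of $L \cap xLx^{-1}$. Then $hv_j=a_jv_{\pi(j)}$ and $hw_k=b_kw_{\tau(k)}$, where $a_j$ and $b_k$ have norm $1$, and the permutations $\pi$ and $\tau$ commute with $j \mapsto n+1-j$. Since $x_{jk}$ is the inner product of $w_k$ and $v_j$, we have
\[
\nu(x_{\pi(j)\tau(k)})=\nu(x_{jk}) \quad \mbox{for all } j,k.
\]

Counting the zeros in each row shows that $\pi$ fixes every $j \ge 4$. In particular it fixes $n$, and hence also $1$. Counting the zeros in each column shows that $\tau$ preserves $\{1,2\}$ and $\{n-1,n\}$, and fixes all other indices. As $\nu(x_{11}) \ne \nu(x_{12})$, it fixes $1$ and $2$, and hence also $n$ and $n-1$. So $\tau=1$. Finally, $\nu(x_{21}) \ne \nu(x_{31})$ gives $\pi=1$.

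If $h$ is not linear, then $a_j\bar{x}_{jk}=b_kx_{jk}$ for all $j,k$. This puts the ratio in \eqref{e:entries} in $\F_q$, a contradiction. So $h$ is a diagonal matrix. Its eigenvector $w_n$ has no zero coordinates, so $h$ is a scalar.
\end{proof}

Propositions \ref{p:generic}, \ref{p:sp} and \ref{p:u} together establish Theorem \ref{t:B}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:A}]
Since $H \ne 1$, we have $b(G,H) \ge 2$. By Theorems \ref{t:z} and \ref{t:B}, it remains to show that $b(G,H)=2$ when $(p,G)$ is not in Table \ref{tab}, $p=2$ and $G_0={\rm L}_2(q)$, where $q \ge 5$ is $9$, a Fermat prime or a Mersenne prime.

If $q$ is a Mersenne prime, then $G=G_0$ because ${\rm PGL}_2(q)$ is in the table, and the theorem of Mazurov and Zenkov \cite{MZ} applies.

Otherwise $q \equiv 1 \pmod 4$. Since $\Gamma=G_0N$, Lemma \ref{l:index} allows us to assume that $H \le N$. The unique involution $t$ of $T$ lies in $G_0$, so $\la t\ra$ is a good normal subgroup of $H$. Let $u$ be the unique element of $\mathcal{C}$. As $H \cap B \le T\Lambda$, Proposition \ref{p:good} gives $H \cap H^u = H \cap \Lambda$. This is trivial unless $q=9$ and $\Lambda \le G$. In that case either $G={\rm L}_2(9).2^2$, which is in the table, or $G \cong S_6 \cong {\rm Sp}_4(2)$. In the latter group, the unipotent radicals of two opposite Borel subgroups are Sylow $2$-subgroups with trivial intersection.
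\end{proof}

\end{document}
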